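\documentclass{elsart}

\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Exact Floe Size Exponent in a Cellular Model of Fracture and Refreezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In winter sea ice the frequency of floes of area $A$ has been observed to fall off as $A^{-\tau}$, with $\tau=1.6\pm0.2$, while the mean floe size follows the weather.
We derive this behaviour rigorously in a two-dimensional cellular model, where floes of arbitrary shape crack and freeze onto their neighbours.
In the steady state every scale below a cutoff carries the same length of cracks, up to constant factors.
When collisions crush floes finely enough, this leads to $\tau=3/2$, through upper and lower bounds that differ by a logarithm.
The weather sets the mean floe size and the cutoff, but not the exponent.
No mean-field approximation or scaling assumption is used.
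\end{abstract}

\begin{keyword}
Ice floes \sep self organized criticality \sep fragmentation \sep constant flux \sep exact results
\end{keyword}
\end{frontmatter}

Winter sea ice is a mosaic that never settles.
Wind and currents drive cracks through it, and the water in the cracks freezes over again.
From radar images of the Kara Sea, Korsnes {\it et al.} \cite{Korsnes} found that the resulting floes have a frequency $N\sim A^{-\tau}$, with $\tau=1.6\pm0.2$.
The mean floe size changed with the weather, whereas the exponent stayed much the same.
They also simulated a cellular model, in which a randomly selected point on a crack either heals or emits a new crack, and obtained $\tau\approx1.5$.

Power laws have since been found in floe-resolving simulations \cite{Manucharyan}, and studied analytically in models that follow only the sizes of the floes \cite{Herman,Horvat,Stechmann}.
The most recent of these theories \cite{Stechmann} is exactly solvable, but it has no geometry.
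It welds only floes of equal size, at a prescribed rate per floe, and its exponent takes any value according to the ratio of the fracture and welding rates.
We know of no derivation of the exponent for a fracture and refreezing model in which floes have positions, shapes and neighbours.
Here we give one, and show that in this model the exponent does not depend on the weather.

We keep the basic move of \cite{Korsnes}, the selection of a random point on a crack.
A mesh of $V=L^2$ unit cells is divided into floes, and a unit edge between cells of different floes is called a crack segment.
A floe $F$ has area $A_F$ and perimeter $P_F$, the border of the mesh not being counted.
We fix constants $0<\delta<\gamma<1$ and $K$, start from an unbroken sheet, and apply the following rules in continuous time:

\begin{description}
\item{i - } Each crack segment is selected at unit rate.
This is a collision between the two floes that it separates.
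We call the smaller one $S$ and the larger one $B$, a tie being settled by a coin, and write $A=A_S$.
\item{ii - } If $A<1/\delta$, the whole of $S$ freezes onto $B$.
\item{iii - } Otherwise $S$ is divided into $n\ge2$ pieces of areas $u_iA$, with $\delta\le u_i\le\gamma$.
The model has two versions:
\begin{description}
\item{(iii$_{\rm a}$) }one piece survives as a floe, piece $i$ being chosen with probability $u_i$, and the others freeze onto $B$;
\item{(iii$_{\rm b}$) }with probability $1/n$ all the pieces survive, and otherwise the whole of $S$ freezes onto $B$.
\end{description}
\item{iv - } Each cell is struck by the wind at rate $\varepsilon\le1$.
If the floe containing it has area $A\ge1/\delta$, this floe splits in two, each part having area at least $\delta A$.
\item{v - } The new cracks in (iii) and (iv) have total length at most $K\sqrt A$, and they divide a connected floe into connected pieces.
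Their shape is otherwise arbitrary.
\end{description}

The weather enters through $\varepsilon$, the ratio of the wind rate to the rate at which contacts are worked on and refrozen.
In both versions the probabilities $p_i$ that the pieces survive obey
\begin{equation}
\sum_i p_i=1,\qquad p_i\le\gamma,
\label{eq:balance}
\end{equation}
the second relation holding in (iii$_{\rm b}$) because $n\ge1/\gamma$.
Version (iii$_{\rm b}$) keeps all floes connected.
Version (iii$_{\rm a}$) has no ratio of cracking to healing that could be tuned.
There, however, a frozen piece need not touch $B$, so a floe is a rigid set of cells that may consist of several patches.
We shall see that counting patches gives the same exponent.

Cracks obeying these rules exist whatever the shape of the floe.
This follows from the separator construction of Lipton and Tarjan \cite{Lipton}.
For a connected floe of area $A$, let $H$ be the plane graph joining the centres of its adjacent cells.
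Every face of $H$ contains a corner of a cell.
From this corner go $t$ steps to the right along the grid lines, with $0\le t<\sqrt A$, and then straight down out of the mesh.
The vertical parts for different $t$ cross different horizontal edges of $H$, of which there are fewer than $A$.
For some $t$ the whole path therefore crosses at most $2\sqrt A$ edges.
Hence a breadth-first tree of the dual graph, rooted at the outer face, has depth at most $2\sqrt A$.
By planar duality, the edges of $H$ not crossed by it form a spanning tree $T$, and deleting an edge of $T$ divides the floe along the cycle that this edge closes in the dual tree.
This crack has length at most $4\sqrt A+1\le5\sqrt A$.
For a floe with several patches we chain their trees together, linking a top cell of each to a bottom cell of the next.
In all cases $T$ has degrees at most four.

Now take an integer $k$ with $6\le k\le A$, put $m=\lceil A/k\rceil$, and root $T$ at a leaf.
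A minimal subtree with at least $m$ cells has at most $3m-2$ cells, and detaching one such subtree gives a split for rule (iv).
For rule (iii) we detach them repeatedly until fewer than $m$ cells are left, and add these to the last piece.
The pieces then have between $m$ and $4m-3\le5A/k$ cells.
Any segment between two of them lies on the crack of one of the deleted edges.
The rules can thus be met with $\delta=1/k$, $\gamma=5/k$ and $K=5k$.
A single cut with $k=5$ gives binary cracking, with $\delta=1/5$ and $\gamma=4/5$.

A collision in which something freezes increases $\sum_FA_F^2$, so the unbroken sheet can be reached from any configuration.
The steady state is therefore unique, and we write $\langle\cdots\rangle$ for averages in it.
Let $e_F$ be the number of segments at which $F$ is the smaller floe, ties counting one half.
This is the rate at which $F$ plays the part of $S$, and $\sum_Fe_F$ is the total length of cracks.
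We study
\begin{equation}
\Lambda(x,y)=\frac1V\Big\langle\sum_{x\le A_F<y}e_F\Big\rangle,
\qquad
\mathcal N(x)=\frac1V\Big\langle\sum_{x\le A_F\le V/2}1\Big\rangle,
\end{equation}
the density of cracks on a range of scales and the cumulative density of floes.
A frequency $A^{-\tau}$ corresponds to $\mathcal N\sim x^{1-\tau}$.
The letters $c$ and $C$ stand for positive constants that do not depend on $L$, $\varepsilon$ or $x$.
With a small enough constant $c_0\le\delta/2$, define
\begin{equation}
A_c=c_0\min\left\{L^2,\ [\varepsilon\log(2/\varepsilon)]^{-2}\right\}.
\end{equation}
We shall prove the following three statements.

\begin{description}
\item{I - } All scales carry comparable lengths of cracks:
\begin{equation}
\Lambda(x,2x)\le\frac{4\varepsilon}{(1-\gamma)^2}\quad(x\ge1),
\qquad
\Lambda(x,x/\delta)\ge\frac\varepsilon2\quad(1\le x\le A_c).
\label{eq:I}
\end{equation}
\item{II - } For all $x\ge1$,
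\begin{equation}
\mathcal N(x)\le C\varepsilon\,x^{-1/2}\log2x.
\label{eq:II}
\end{equation}
\item{III - } Suppose that the crushing is fine, in the sense that for some $\theta\in(1/2,1)$
\begin{equation}
\eta\equiv1-\rho-(2-\gamma)^{-\theta}>0,
\label{eq:fine}
\end{equation}
where $\rho=\gamma^{1-\theta}$ under (iii$_{\rm a}$) and $\rho=\gamma\delta^{-\theta}$ under (iii$_{\rm b}$).
Then
\begin{equation}
\mathcal N(x)\ge c\,\varepsilon\,x^{-1/2}
\label{eq:III}
\end{equation}
in each of these cases:
\begin{description}
\item{(III$_1$) }in either version, for $1\le x\le A_c$, if $\varepsilon L\log2L\le1$;
\item{(III$_2$) }under (iii$_{\rm b}$), on a mesh of any size, for $1\le x\le\min\{A_c,\varepsilon^{\zeta-2}\}$, where $\zeta$ is any fixed number larger than $8(1-\theta)$.
\end{description}
\end{description}

Together, (\ref{eq:II}) and (\ref{eq:III}) give $\tau=3/2$.
In case (III$_1$) the wind is weak and $A_c$ is of order $L^2$, so the power law runs from the cell size to the mesh size.
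Case (III$_2$) persists as $L\to\infty$ at fixed weather.
For the cracks constructed above, (\ref{eq:fine}) holds for any given $\theta$ once $k$ is large, so $\zeta$ can be made as small as we wish.
Under (iii$_{\rm a}$) it is enough that $\gamma\le1/16$, with $\theta=0.55$.

The idea is that collisions conserve the number of floes on average, while making their sizes more unequal.
The floes created by the wind must then pass down through every scale at the same rate.
A compact floe waits a time of order $A^{-1/2}$ between collisions, and this fixes the number present at each scale.
The main difficulty is to show that repeated refreezing does not make the floes ragged.
Throughout, we use the fact that any function of the configuration has zero mean rate of change in the steady state.

We begin with the upper bounds.
Consider $\sum_F\phi(A_F)$, where $\phi(y)=y/(y+x)$ is concave and $\phi(0)=0$.
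In a collision, let $h$ be the mean area that freezes onto $B$.
Then $h=(1-\sum_ip_iu_i)A$ under rule (iii) and $h=A$ under rule (ii), so that $h\ge(1-\gamma)A$.
By (\ref{eq:balance}) and Jensen's inequality, the survivors contribute on average at most $\phi(A-h)$.
Since $A_B\ge A$, concavity also shows that the term belonging to $B$ grows on average by at most $\phi(A+h)-\phi(A)$.
The mean change of the sum is therefore at most
\begin{equation}
\phi(A-h)+\phi(A+h)-2\phi(A)
=-\frac{2xh^2}{(A+x)[(A+x)^2-h^2]}
\le-\frac{2(1-\gamma)^2xA^2}{(A+x)^3}.
\end{equation}
A wind event raises the sum by less than one, and such events occur at a rate of at most $\varepsilon V$.
Consequently
\begin{equation}
2(1-\gamma)^2\Big\langle\sum_Fe_F\,\frac{xA_F^2}{(A_F+x)^3}\Big\rangle\le\varepsilon V.
\end{equation}
The fraction is at least $1/8$ for $x\le A_F<2x$, which proves the first half of (\ref{eq:I}).

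To pass from cracks to floes, note that at any segment on a floe of area below $y$, the smaller floe also has area below $y$.
Summing over octaves, we get
\begin{equation}
\frac1V\Big\langle\sum_{A_F<y}P_F\Big\rangle\le2\Lambda(1,y)\le C\varepsilon\log2y.
\label{eq:perimeter}
\end{equation}
We also have the isoperimetric inequality
\begin{equation}
P_F\ge\tfrac12\sqrt{A_F}\qquad(A_F\le V/2).
\label{eq:iso}
\end{equation}
Indeed, if $F$ contains no complete row or column, each row and column that it meets holds a segment of its boundary, and $P_F\ge2\sqrt{A_F}$.
If it contains a complete row, say, then each of the at least $L/2$ incomplete columns holds such a segment.
By (\ref{eq:perimeter}) and (\ref{eq:iso}), the octave from $2^jx$ to $2^{j+1}x$ contributes at most $C\varepsilon(2^jx)^{-1/2}\log(2^{j+2}x)$ to $\mathcal N(x)$.
The sum over $j\ge0$ gives (\ref{eq:II}).

Next we follow the flux of floes through a scale $x\le A_c$.
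Put $y=x/\delta$, so that $y\le V/2$ and $2y\le(2/\varepsilon)^2$.
Let $f$ be the mean fraction of the mesh covered by floes of area below $y$.
For these floes $A_F\le2\sqrt y\,P_F$, and (\ref{eq:perimeter}) gives
\begin{equation}
f\le C\varepsilon\sqrt y\,\log2y\le C\sqrt{c_0/\delta}.
\end{equation}
We choose $c_0$ so that $f\le1/4$.

Now count the floes of area at least $x$.
Wind on a floe of area at least $y$ raises the count by one, and wind on any other floe lowers it by at most one.
A collision with $A\ge y$ leaves it unchanged on average, by (\ref{eq:balance}), since all the pieces have area at least $x$.
A collision with $A<x$ cannot lower it, and one with $x\le A<y$ lowers it by at most one.
Thus
\begin{equation}
\Lambda(x,y)\ge\varepsilon(1-f)-\varepsilon f\ge\varepsilon/2,
\end{equation}
which completes the proof of (\ref{eq:I}).

So far this crack length could belong to a few very ragged floes.
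To exclude that, assume (\ref{eq:fine}) and consider the weighted perimeter
\begin{equation}
G=\sum_FP_F\,w(A_F),\qquad w(a)=\min\{1,(x/a)^\theta\}.
\end{equation}
Each side of each segment contributes the weight of the floe on that side.
The function $w$ is non-increasing, and $w(ua)\le u^{-\theta}w(a)$ for $u\le1$.

In a collision the weights on $B$ cannot increase, and healed segments drop out of $G$.
Take an old boundary segment of $S$ that lies on piece $i$.
With probability $p_i$ its weight becomes $w(u_iA)$.
Otherwise it heals, or joins a floe of area at least $(2-\gamma)A$.
For $A\ge x$ its mean weight after the collision is therefore at most
\begin{equation}
\left[p_iu_i^{-\theta}+(2-\gamma)^{-\theta}\right]w(A)\le(1-\eta)\,w(A).
\end{equation}
The same bound holds under rule (ii).
For $A<x$ the weight is already one, and cannot grow.

New cracks add at most $2K\delta^{-\theta}\sqrt A\,w(A)$ to $G$ in each event.
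By (\ref{eq:I}), those made in collisions do so at a mean total rate of at most
\begin{equation}
C\varepsilon V\Big[\sum_{1\le2^j\le x}2^{j/2}+x^\theta\sum_{2^j>x}2^{j(1/2-\theta)}\Big]\le C\varepsilon V\sqrt x,
\end{equation}
where $\theta>1/2$ is needed.
Those made by the wind obey the same bound, because $\sqrt a\,w(a)\le\sqrt x$ for all $a$.
Finally, the wind strikes a floe at rate $\varepsilon A_F$, and raises the weight of its old boundary by at most $\delta^{-\theta}P_F(x/A_F)^\theta$.
The balance of $G$ thus gives
\begin{equation}
\eta\,\Big\langle\sum_{A_F\ge x}e_FP_F\,w(A_F)\Big\rangle
\le C\varepsilon V\sqrt x\,\left(1+x^{\theta-1/2}M\right),
\label{eq:shape}
\end{equation}
where $M=V^{-1}\langle\sum_FP_FA_F^{1-\theta}\rangle$.

Suppose for the moment that
\begin{equation}
x^{\theta-1/2}M\le C.
\label{eq:M}
\end{equation}
Since $w\ge\delta^\theta$ between $x$ and $x/\delta$, eq.\ (\ref{eq:shape}) shows that the mean of $\sum e_FP_F$ over this range of areas is at most $C_1\varepsilon V\sqrt x$, for some constant $C_1$.
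The floes in the range with $P_F>4C_1\sqrt x$ then account for at most $\varepsilon/4$ of $\Lambda(x,x/\delta)$.
By (\ref{eq:I}) the others account for at least $\varepsilon/4$, and each of them has $e_F\le P_F\le4C_1\sqrt x$.
Their density is therefore at least $\varepsilon/(16C_1\sqrt x)$.
This is (\ref{eq:III}), with the additional information that the floes counted are compact.

It remains to check (\ref{eq:M}).
In case (III$_1$), eq.\ (\ref{eq:perimeter}) and $A_F\le L^2$ give $M\le C\varepsilon L^{2-2\theta}\log2L$.
As $x\le L^2$, we obtain $x^{\theta-1/2}M\le C\varepsilon L\log2L\le C$.

In case (III$_2$) the mesh no longer limits the size of the floes, and we must show that the dynamics does.
Define
\begin{equation}
Y=\frac1V\Big\langle\sum_Fe_F\sqrt{A_F}\Big\rangle,
\qquad
Z=\frac\varepsilon V\Big\langle\sum_{A_F\ge1/\delta}A_F^{3/2}\Big\rangle.
\end{equation}
A wind event raises $\sum_F\sqrt{A_F}$ by at least $(\sqrt\delta+\sqrt{1-\delta}-1)\sqrt A$, while a collision lowers it by at most $\sqrt A$.
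Hence $Z\le CY$.
Under (iii$_{\rm b}$), two floes sharing $\ell$ segments collide at rate $\ell$, and with probability at least $1/2$ all these segments heal.
Cracks are created at a mean rate of at most $KV(Y+Z)$, so the balance of the total crack length gives
\begin{equation}
\Big\langle\sum_{\rm pairs}\ell^2\Big\rangle\le2KV(Y+Z)\le CVY.
\end{equation}

Because the floes are connected, their adjacency graph is planar.
Among the floes of area at least $a$ there are thus at most three times as many adjacent pairs as floes.
Summing over $a=1,2,\dots$ we find $\sum_{\rm pairs}A_S\le3V$, where $S$ is the smaller floe of the pair.
The Cauchy--Schwarz inequality now yields
\begin{equation}
(VY)^2=\Big\langle\sum_{\rm pairs}\ell\sqrt{A_S}\Big\rangle^2
\le3V\Big\langle\sum_{\rm pairs}\ell^2\Big\rangle\le CV^2Y.
\end{equation}
It follows that $Y$ and $Z$ are bounded by constants.
Using also $\Lambda(\varepsilon^{-2},\infty)\le\varepsilon Y$ and (\ref{eq:I}), we conclude that
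\begin{equation}
\frac1V\Big\langle\sum_FA_F^{3/2}\Big\rangle\le\frac C\varepsilon,
\qquad
\frac1V\Big\langle\sum_FP_F\Big\rangle\le C\varepsilon\log(2/\varepsilon),
\label{eq:top}
\end{equation}
uniformly in $L$.
Put $s=1-\theta$.
H\"older's inequality, with $P_F\le4A_F$, then gives
\begin{equation}
M\le\Big(\frac1V\Big\langle\sum_FP_F\Big\rangle\Big)^{1-2s}
\Big(\frac4V\Big\langle\sum_FA_F^{3/2}\Big\rangle\Big)^{2s}
\le C\varepsilon^{1-4s}\log(2/\varepsilon).
\end{equation}
For $1\le x\le\varepsilon^{\zeta-2}$ we get $x^{\theta-1/2}M\le C\varepsilon^{\zeta/2-4s}\log(2/\varepsilon)$, which is bounded since $\zeta>8s$.
This completes the proof of III.

The logarithm in (\ref{eq:II}) disappears when octaves are averaged.
Indeed, for $x\ge1/\delta$ in the range of III,
\begin{equation}
c\,\varepsilon\log x\le\frac1V\Big\langle\sum_{A_F<x}\sqrt{A_F}\Big\rangle\le C\varepsilon\log x,
\end{equation}
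as for a pure $A^{-3/2}$ law.
The upper bound follows from (\ref{eq:perimeter}) and (\ref{eq:iso}).
The lower one follows by adding up the compact floes found in the successive ranges from $\delta^{-j}$ to $\delta^{-j-1}$.

The exponent is also unchanged if the connected patches in version (iii$_{\rm a}$) are counted separately.
Inequality (\ref{eq:iso}) applies to each patch, so (\ref{eq:II}) holds for patches with $\log2L$ in place of $\log2x$.
Conversely, if a floe with $A_F\le V/2$ has patches of areas $a_j$, then $A_F\le\max_j\sqrt{a_j}\,\sum_j\sqrt{a_j}\le2P_F\max_j\sqrt{a_j}$.
Each of the compact floes found above therefore contains a patch of area at least $x/(64C_1^2)$, and (\ref{eq:III}) holds for patches up to a fixed fraction of $A_c$.

The same estimates show what the weather does control.
A floe of area below $1/\delta$ has $e_F\le4/\delta$, so (\ref{eq:I}) and (\ref{eq:II}) place $\mathcal N(1)$ between two multiples of $\varepsilon$ whenever $A_c\ge1$.
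For $\varepsilon V\ge1$ the mean floe area is then of order $1/\varepsilon$.
Under (iii$_{\rm b}$), with $L\ge1/\varepsilon$, the bound $f\le1/4$ and (\ref{eq:top}) place the area-weighted mean of $\sqrt A$ between $c/[\varepsilon\log(2/\varepsilon)]$ and $C/\varepsilon$.
In units of the cell, the cutoff area thus varies as the square of the mean floe area, up to logarithms, a relation that could be tested on satellite images.
Moreover, only inequalities for the rates have been used.
If the wind rate varies in space and time between $\varepsilon$ and a fixed multiple of it, I--III hold for long-time averages, with other constants.

The scope of these results should be kept in mind.
They concern averages, not single frames, and the constants are far from sharp.
Our rules differ from those of \cite{Korsnes}, where the local geometry decides between cracking and healing and either floe may crack, and the exponent of that automaton remains unproved.
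Statements I and II cover binary cracking, but we have obtained III only for fine crushing.
The essential physical assumptions are that collisions occur in proportion to contact length, and that they leave one floe on average.
Without them the argument does not fix the exponent, and it makes no claim about the steeper distributions measured from spring to autumn \cite{Denton}.

Several ingredients are known from other problems.
Rule (iv) resembles the lightning of the forest fire model \cite{Drossel}, and rule (iii$_{\rm a}$) is a spatial form of greedy asset exchange \cite{Ispolatov}.
The decrease of concave sums under transfers from small to large is classical \cite{Marshall}.
Constant flux arguments in the manner of Kolmogorov have been applied to aggregation in \cite{Connaughton}, where the locality of the cascade is in general an assumption.
Here the matching bounds are proved, and the control of floe shapes in (\ref{eq:shape}) turns a law for the flux into a law for the sizes.
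An exponent $3/2$ also appears in mean-field models of coalescence and shattering \cite{Brilliantov,Kyprianou}.
There it comes from mass moving towards large clusters, whereas here it comes from floes moving towards small sizes at a pace set by their perimeter.

In summary, a two-dimensional model of cracking and refreezing can be shown to reach a steady state in which crack length is shared evenly among scales.
Its floes follow a power law with $\tau=3/2$, within the range measured in the Kara Sea, while their mean size follows the weather.

\end{document}
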